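\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\overline G}
\newcommand{\Loc}{\mathcal Loc}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Alg}{\mathbf{Alg}_{(1)}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Corr}{\mathbf{Corr}}
\newcommand{\Stk}{\mathbf{Stk}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\PrL}{\mathbf{Pr}^L}
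\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\uSh}{\underline{\mathrm{Sh}}}
\newcommand{\MHS}{\mathrm{MHS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bun}{Bun}

\title{The Character Field Theory and Mixed Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi, Gunningham and Nadler attached to an affine algebraic group $G$ an oriented two-dimensional field theory computing the homology of character stacks. They conjectured that its filtered deformation recovers Deligne's Hodge filtration. We extend their theory to unoriented manifolds of any dimension and to general coefficients, including integral sheaves and mixed Hodge modules. The mixed theory computes the full mixed Hodge structure of character stacks, and takes values in an enlargement of the Morita category of linear categories. We prove that an enlargement is necessary unless $G$ is finite. We also prove that the conjecture is false for every nonabelian connected reductive group.
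\end{abstract}
\maketitle

\section{Introduction}
Throughout, $G$ is a smooth affine algebraic group over a field $k$. In statements about Hodge theory, $k=\C$.

\subsection{Summary of results}
For a compact manifold $N$, let $\Loc_G(N)=\Map(N,BG)$ be its character stack. For connected $N$ this is $\Hom(\pi_1N,G)/G$. In characteristic zero, Ben-Zvi, Gunningham and Nadler \cite[Theorem 1.1]{BGN} constructed an oriented 2d topological field theory. Its values on a point, a circle and a closed surface $S$ are $\cD(G)$, $\cD(G/G)$ and the Borel--Moore chains on $\Loc_G(S)$.

Write $\Cat_\Lambda$ for the $\infty$-category of $\Lambda$-linear presentable categories, and $\Alg(\cC)$ for the Morita $(\infty,2)$-category of algebras in $\cC$. Write $\Bord_{n-2,n}$ for the $(\infty,2)$-category of closed unoriented $(n-2)$-manifolds and their bordisms. A \emph{sheaf theory} is a symmetric monoidal functor on correspondences of quotient stacks that satisfies codescent along torsors (Definition~\ref{def}).

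\begin{theorem}\label{main}
For every sheaf theory $\Sh$ with values in $\cC$ and every $n\ge2$, there is a symmetric monoidal functor
\[
\cX^n_G:\Bord_{n-2,n}\longrightarrow\Alg(\cC)
\]
with the following properties.
\begin{enumerate}
\item A closed connected $(n-2)$-manifold $N$ goes to the convolution algebra of the action groupoid of $G$ on $\Hom(\pi_1N,G)$. For $n=2$ the theory is fully extended, and the point goes to $\Sh(G)$.
\item The induced functor $\Bord_{n-1,n}\to\cC$ is equivalent to $\Sh\circ\Loc_G$ as a symmetric monoidal functor. Thus every bordism acts by pull-push through its character stack, compatibly with gluing and diffeomorphisms.
\end{enumerate}
This applies to the following coefficients, for which we list the value on a closed $n$-manifold $W$.
\begin{enumerate}
\item[(a)] $\cD$-modules in characteristic zero, with $\cC=\Cat_k$: the renormalized Borel--Moore chains on $\Loc_G(W)$.
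\item[(b)] Sheaves of modules over a commutative ring $\Lambda$ on complex points, with $\cC=\Cat_\Lambda$: the complex $R\Gamma_c(\Loc_G(W),\Lambda)$.
\item[(c)] Mixed Hodge modules, with $\cC$ the category $\Cat_{mix}$ of Section~\ref{kunneth}: the complex $R\Gamma_c(\Loc_G(W),\Q)$ as an object of $\operatorname{Ind}D^b(\MHS)$.
\end{enumerate}
\end{theorem}

Case (a), for $n=2$ and oriented bordisms, gives \cite[Theorem 1.1]{BGN}. There the comparison in (2) is made separately for each surface. The word ``renormalized'' refers to the continuous pushforward $p_\blacktriangle$ of \cite{DG}. It is needed because the ordinary pushforward along $BG\to pt$ need not preserve colimits.

\subsubsection{Twisted Character Stacks}
In case (c), the dual of $H^i_c(\Loc_G(W))$ is the equivariant Borel--Moore homology with Deligne's mixed Hodge structure. On a surface with boundary we may insert, at each boundary circle, the constant sheaf on a conjugacy class extended by zero. By (2) and base change, the result is the compactly supported cohomology of the twisted character stack, with its mixed Hodge structure. Hence $\cX^2_G$ determines the mixed Hodge polynomials studied in \cite{HRV}.

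\subsubsection{The Naive Hodge Filtration}
The approach to these polynomials proposed in \cite{BGN} is different. The Rees construction deforms the theory to a filtered one \cite[Theorem 1.3]{BGN}, which induces the \emph{naive Hodge filtration} on the homology of $\Loc_G(S)$. Conjecture 1.4 of \cite{BGN} asserts that for reductive $G$ this is Deligne's Hodge filtration.

\begin{theorem}\label{false}
Let $G$ be a connected complex reductive group that is not a torus. There is an integer $g_0$ such that, for every closed oriented surface $S$ of genus $g\ge g_0$, the naive Hodge filtration on the Borel--Moore homology of $\Loc_G(S)$ differs from Deligne's. This holds for both ordinary and renormalized Borel--Moore homology. For $G=PGL_n$ one can take $g_0=2$.
\end{theorem}

\subsubsection{Linear Targets}
The category $\Cat_{mix}$ is not the category $\Cat_{\MHS}$ of presentable categories linear over $\operatorname{Ind}D^b(\MHS)$. No construction of any kind can achieve (c) with the latter target, and the obstruction already appears on the torus $T^2$.

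\begin{theorem}\label{nogo}
Let $G$ be a complex affine algebraic group. There exists a symmetric monoidal functor $Z:\Bord^{or}_{1,2}\to\Cat_{\MHS}$ with isomorphisms of mixed Hodge structures
\[
H^iZ(T^2)\cong H^i_c(\Loc_G(T^2),\Q)\qquad(i\in\mathbb Z)
\]
if and only if $G$ is finite.
\end{theorem}

\begin{remark}
We do not decide the conjecture in small genus for other groups. We also do not know whether some other filtered theory, with a spectral sequence that fails to degenerate, could induce Deligne's filtration on homology.
\end{remark}

\subsection{Motivation: field theories and weights}
Point counts of character stacks over finite fields are partition functions of finite gauge theories, and they drive the calculations of \cite{HRV}. Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} built a lax monoidal field theory computing the corresponding classes in the Grothendieck ring of mixed Hodge structures. Vogel \cite{Vo} lifted this to cohomology for any six-functor formalism, again with a lax monoidal theory.

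Laxness reflects the failure of the categorical K\"unneth formula. Following Drinfeld, Gaitsgory, Rozenblyum and Varshavsky force that formula by enlarging the category of dg categories. They identify the trace of $G$-categories with sheaves on $G/G$ in this setting \cite{GRV}. Our $\Cat_{mix}$ is the Hodge-theoretic version of their construction.

The closest work to Theorem~\ref{main} is Stefanich's \cite{St}. From any presentable six-functor formalism he obtains fully extended unoriented theories in all dimensions, valued in higher categories built from the formalism. He also gives criteria for descent and affineness. The functor in Section~\ref{over} is a version of the two-categorical step of his construction, and Lemma~\ref{generate} uses his codescent argument. What Theorem~\ref{main} adds is that the character theories take values in the Morita category, and in cases (a) and (b) in the ordinary one. Theorems~\ref{false} and~\ref{nogo} do not follow from this formalism, and to our knowledge they are new.

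\subsection{Motivation: the coarse moduli space}
On a smooth affine variety, every class of degree $\ell$ is represented by an $\ell$-form, so it has naive level $\ell$. Stabilizers can supply classes of lower level on a stack, which makes the conjecture plausible for character stacks. However, classes pulled back from the affine coarse space still raise the naive level by their full degree. We contradict the conjecture by finding tautological classes that descend to the singular coarse space and are divisible by a characteristic class of the gauge group.

\section{Sheaf theories on quotient stacks}
This section supplies the coefficients for Theorem~\ref{main}.

\begin{theorem}\label{examples}
The coefficients (a), (b), (c) define sheaf theories. Each sends the correspondence $pt\leftarrow X\to pt$ to the invariant of $X$ listed in Theorem~\ref{main}.
\end{theorem}

\subsection{Preliminaries}
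Schemes are separated and of finite type over $k$. Let $\Stk$ be the category of stacks of the form $Y/H$, with $Y$ a scheme and $H$ a smooth affine group. Such stacks have affine diagonal. Therefore
\[
Y_1/H_1\times_XY_2/H_2=(Y_1\times_XY_2)/(H_1\times H_2)
\]
is again of this form, and $\Stk$ has finite limits. Let $\Corr$ be its symmetric monoidal category of correspondences. The coefficients (a)--(c) do not see derived structure, so we ignore it until Section~\ref{hodge}.

\begin{definition}\label{def}
Let $\cC$ be a symmetric monoidal $\infty$-category with small colimits, preserved by $\otimes$ in each variable. A functor $\Sh:\Corr\to\cC$ satisfies \emph{codescent} along $P\to Z$ if the pushforwards along the \v Cech nerve induce an equivalence $|\Sh(P_\bullet)|\to\Sh(Z)$. A \emph{sheaf theory} is a symmetric monoidal functor $\Sh:\Corr\to\cC$ satisfying codescent along all torsors under smooth affine groups.
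\end{definition}

\subsection{From schemes to stacks}
By a \emph{formalism} we mean a lax symmetric monoidal functor from correspondences of schemes to $\PrL$ whose pullbacks satisfy \'etale descent. For $\cD$-modules, the pullback and pushforward are $f^!$ and $f_*$ \cite{GR}.

We use two results of Heyer and Mann. By \cite[Theorem 3.4.11]{HM}, a formalism extends to all \'etale stacks by limits along pullbacks, with pushforwards defined for a certain class of maps. This class contains the maps representable by schemes. It contains $X\to X'$ whenever it contains $Y\to X'$ for some $Y\to X$ in the class all of whose base changes satisfy codescent. By \cite[Lemma 4.7.1]{HM}, a cohomologically smooth map with conservative pullback satisfies codescent.

\begin{proposition}\label{extend}
Let $\Sh$ be either $\cD$-modules in characteristic zero, or a formalism in which smooth maps are cohomologically smooth. Then $\Sh$ extends to a lax symmetric monoidal functor $\Corr\to\PrL$ satisfying codescent along torsors.
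\end{proposition}

\begin{proof}
For $X=Y/H$ and $X\to X'$ in $\Stk$, both $Y\to X$ and $Y\to X'$ are representable by schemes. So it suffices to prove codescent for every $H$-torsor $P\to T$ over an arbitrary \'etale stack.

In the second case, $P\to T$ is cohomologically smooth, since this can be checked after base change to schemes. Its pullback is conservative because the torsor is \'etale locally trivial. The lemma just quoted applies.

For $\cD$-modules, write $T$ as a colimit of schemes $T_i$ over which the torsor $P_i$ is trivial. Since $\cD(H)$ is dualizable, $\cD(P\times H^j)=\cD(P)\otimes\cD(H)^{\otimes j}$. Thus $|\cD(P_\bullet)|$ is the category of coinvariants $\cD(P)_H$. By Beraldo's theorem (\cite{Be}; see \cite[Corollary 2.4]{BGN}), coinvariants of $\cD(H)$-modules are naturally equivalent to invariants, so they commute with limits. The \v Cech nerve of a trivial torsor is split, and hence
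\[
\cD(P)_H=\lim\cD(P_i)_H=\lim\cD(T_i)=\cD(T).\qedhere
\]
\end{proof}

\subsection{The K\"unneth formula}\label{kunneth}
\begin{proposition}\label{force}
Let $\Sh$ be as in Proposition~\ref{extend}.
\begin{enumerate}
\item Suppose $\Sh(X)\otimes_{\Sh(pt)}\Sh(Y)\to\Sh(X\times Y)$ is an equivalence for schemes. Then $\Sh$ is a sheaf theory valued in $\Sh(pt)$-linear presentable categories.
\item In general, there is a sheaf theory $\uSh:\Corr\to\cC_{\Sh}$ such that $\Map(1,\uSh(X))=\Sh(X)^\simeq$, naturally in $X\in\Corr$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), resolve both stacks by the \v Cech nerves of their atlases. Then use codescent and the compatibility of $\otimes$ with colimits.

For (2), view $\Sh$ as a commutative algebra in $\operatorname{Fun}(\Corr,\PrL)$ under Day convolution, and let $\cC_{\Sh}$ be its category of modules. Let $h^X$ be the functor corepresented by $X$. The assignment $X\mapsto h^X$ is contravariant and symmetric monoidal, and all objects of $\Corr$ are dualizable. So $\uSh(X)=(h^X)^\vee\otimes\Sh$ defines a symmetric monoidal functor on $\Corr$. Tensoring with $(h^X)^\vee$ is the internal Hom out of $h^X$, which gives
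\[
\uSh(X)(T)=\Sh(X\times T).
\]
The Yoneda lemma gives the formula for $\Map(1,\uSh(X))$. Colimits in $\cC_{\Sh}$ are computed pointwise in $T$. If $P\to Z$ is a torsor then so is $P\times T\to Z\times T$, and codescent follows.
\end{proof}

We write $\Cat_{mix}$ for $\cC_{\Sh}$ when $\Sh(X)=\operatorname{Ind}D^b(\mathrm{MHM}(X))$. The endomorphisms of its unit are the objects of $\operatorname{Ind}D^b(\MHS)$, where $\MHS$ denotes graded polarizable rational mixed Hodge structures.

\begin{proof}[Proof of Theorem~\ref{examples}]
The formalisms (a) and (b) satisfy the K\"unneth formula on schemes, by \cite{GR} and \cite{Vol} respectively. Tubach \cite{Tu} constructs the formalism (c), proves descent for it, and compares its extension to stacks with the classical mixed Hodge structures. In (b) and (c), smooth maps are cohomologically smooth. Propositions~\ref{extend} and~\ref{force} now give the three sheaf theories.

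The correspondence $pt\leftarrow X\to pt$ goes to $p_!\Lambda$ in (b) and to $p_!\Q$ in (c). In (a), codescent shows that the pushforward along $p$ is the unique continuous functor extending the pushforwards from the \v Cech nerve of an atlas. This is $p_\blacktriangle$, so the value is $p_\blacktriangle\omega_X$.
\end{proof}

\section{The character field theory}
Let $\Corr_2$ be Haugseng's symmetric monoidal $(\infty,2)$-category of iterated correspondences in $\Stk$ \cite{Ha}. Its category of morphisms from $X$ to $X'$ is the correspondence category of $\Stk_{/X\times X'}$. Every $1$-morphism has the reversed correspondence as an adjoint on both sides. We will deduce Theorem~\ref{main} from the following statement.

\begin{theorem}\label{quantize}
For every sheaf theory $\Sh$ valued in $\cC$, there is a symmetric monoidal functor $\Phi:\Corr_2\to\Alg(\cC)$ inducing $\Sh$ on endomorphisms of the unit. It sends $X=Y/H$ to the convolution algebra $\Sh(Y\times_XY)$.
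\end{theorem}

\subsection{Categories over a stack}\label{over}
Passing to a larger universe, let $\Mod_\cC$ be the symmetric monoidal $(\infty,2)$-category of cocomplete $\cC$-module categories. We model $\Alg(\cC)$ as its full subcategory on the categories $\mathrm{RMod}_A(\cC)$. By \cite[Theorems 4.8.4.1 and 4.8.5.16]{HA}, morphisms between these are bimodules, and their tensor product is the tensor product of algebras.

Put $\Corr_X=\Hom_{\Corr_2}(pt,X)$. The functor corepresented by the unit is lax symmetric monoidal, so $X\mapsto\Corr_X$ is a lax symmetric monoidal $2$-functor to $\Corr$-module categories. Taking presheaves and extending scalars along $\Sh$ are symmetric monoidal $2$-functors. We therefore obtain a lax symmetric monoidal $2$-functor
\[
\Phi:\Corr_2\to\Mod_\cC,\qquad \Phi(X)=\cC\otimes_{\cP(\Corr)}\cP(\Corr_X).
\]
By construction $\Phi(pt)=\cC$, and $\Phi$ induces $\Sh$ on endomorphisms of the unit.

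A map $Z\to X$ defines an object $[Z]\in\Phi(X)$, and the objects $c\otimes[Z]$ generate $\Phi(X)$ under colimits. The same map is a $1$-morphism $pt\to X$ in $\Corr_2$. Applying $\Phi$ to it and to its adjoint gives an adjunction in $\Mod_\cC$,
\[
L_Z:\cC\rightleftarrows\Phi(X):R_Z,\qquad L_Z(c)=c\otimes[Z],\qquad R_Z[Z']=\Sh(Z\times_XZ').
\]
In particular $R_Z$ is $\cC$-linear and preserves colimits. The $R_Z$ are jointly conservative, because the images of the $L_Z$ generate.

\begin{lemma}\label{generate}
If $X=Y/H$, then the image of $L_Y$ generates $\Phi(X)$ under colimits.
\end{lemma}

\begin{proof}
Given $Z\to X$, let $Z_\bullet$ be the \v Cech nerve of the torsor $Y\times_XZ\to Z$. For any $W\to X$, the functor $R_W$ takes $|[Z_\bullet]|\to[Z]$ to
\[
|\Sh(W\times_XZ_\bullet)|\to\Sh(W\times_XZ).
\]
This is an equivalence by codescent. Hence $|[Z_\bullet]|\simeq[Z]$.

Each $Z_i\to X$ factors through $Y$. The graph $Z_i\to Z_i\times Y$ is a monomorphism, since $Y$ is a scheme. Its composite with the reversed correspondence is therefore the identity of $Z_i$ in $\Corr_X$. So $[Z_i]$ is a retract of $[Z_i\times Y]=L_Y(\Sh(Z_i))$. Tensoring with objects of $\cC$ completes the proof.
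\end{proof}

\begin{proof}[Proof of Theorem~\ref{quantize}]
By Lemma~\ref{generate}, $R_Y$ is conservative. It is also linear and preserves colimits. The linear Barr--Beck theorem \cite[Proposition 4.8.5.8]{HA} then gives
\[
\Phi(X)\simeq\mathrm{RMod}_A(\cC),\qquad A=R_YL_Y(1)=\Sh(Y\times_XY).
\]
The algebra structure is the image under $\Sh$ of the monad of the adjunction in $\Corr_2$, which is groupoid convolution.

It remains to show that $\mu:\Phi(X)\otimes_\cC\Phi(X')\to\Phi(X\times X')$ is an equivalence. Choose atlases $Y$ and $Y'$. The transformation $\mu$ is $2$-natural, and it is an equivalence at $(pt,pt)$. So it intertwines the adjunction $(L_Y\otimes L_{Y'},R_Y\otimes R_{Y'})$ with $(L_{Y\times Y'},R_{Y\times Y'})$. By Lemma~\ref{generate}, both left adjoints have generating image. Both right adjoints are thus conservative and preserve colimits, so they are monadic. Since $\mu$ identifies the two monads, it is an equivalence.
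\end{proof}

\subsection{Construction of the theory}
\begin{proof}[Proof of Theorem~\ref{main}]
Calaque, Haugseng and Scheimbauer \cite[Theorem D]{CHS} construct a symmetric monoidal functor from the unoriented bordism $(\infty,n)$-category to $n$-fold cospans of spaces. It records the homotopy types of a bordism and its faces, which are finite. The functor $\Map(-,BG)$ turns finite colimits of spaces into finite limits in $\Stk$. Composing gives a symmetric monoidal functor to $n$-fold correspondences. Taking endomorphisms of the unit $n-2$ times, we obtain
\[
\Loc_G:\Bord_{n-2,n}\to\Corr_2.
\]
Set $\cX^n_G=\Phi\circ\Loc_G$.

Property (1) is Theorem~\ref{quantize} for the atlas $\Hom(\pi_1N,G)$ of $\Loc_G(N)$. Property (2) follows by taking endomorphisms of the unit once more. The final assertion is Theorem~\ref{examples}.
\end{proof}

\subsection{The obstruction on the torus}
The next lemma is a form, for dualizable categories, of Goodwillie's theorem on the cyclic homology of graded algebras \cite{Goo}. We identify graded complexes of $\Q$-vector spaces with $QC(B\Gm)$.

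\begin{lemma}\label{pairs}
Let $\mathcal B$ be a dualizable $QC(B\Gm)$-linear category, with categorical dimension $\dim\mathcal B\in QC(B\Gm)$. For $w\neq0$, the weight $w$ part of $\dim\mathcal B$ has the form $E\oplus E[1]$.
\end{lemma}

\begin{proof}
Pull $\mathcal B$ back to the loop space $\Map(S^1,B\Gm)=\Gm\times B\Gm$ and take the trace of its monodromy. The result is the categorified Chern character, a quasicoherent complex $\cF$ that is equivariant for loop rotation \cite{TV,HSS}. On constant loops the monodromy is the identity. So the derived restriction of $\cF$ to $\{1\}\times B\Gm$ is $\dim\mathcal B$.

The weight $w$ part $\cF_w$ is a complex of $\Q[t^{\pm1}]$-modules. The generator of $\pi_1(S^1)$ acts on the loop space by its tautological automorphism, and hence on $\cF_w$ by $t^{\pm w}$. Equivariance makes this automorphism homotopic to the identity. Thus $t^w-1$ annihilates $H^*(\cF_w)$.

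Since $\Q[t^{\pm1}]$ is a principal ideal domain, $\cF_w$ is the sum of its shifted cohomology modules. Since $t^w-1$ is squarefree, this sum splits as $E\oplus E'$, where $t-1$ is zero on $E$ and invertible on $E'$. The derived fiber at $t=1$ is $E\oplus E[1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
If $G$ is finite, extend scalars in Theorem~\ref{main}(b) from $\Q$ to mixed Hodge structures.

Suppose $\dim G>0$ and that $Z$ exists. Extend scalars along the exact tensor functor $\mathrm{gr}^W$ from mixed Hodge structures to graded vector spaces. The circle is dualizable in $\Bord^{or}_{1,2}$, with dimension $T^2$. By Lemma~\ref{pairs}, $\mathrm{gr}^W_wH^*_c(\Loc_G(T^2))$ has the form $E\oplus E[1]$ for every $w\ne0$.

Let $e=\dim\Loc_G(T^2)$. Every $x\in G^0$ lies in a Borel subgroup $B$, and its $B$-conjugacy class lies in $x[B,B]$. So its centralizer has dimension at least $\dim B/[B,B]\ge1$. The variety of commuting pairs therefore has dimension greater than $\dim G$, which means $e\ge1$.

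The group $H^i_c(\Loc_G(T^2))$ has weights at most $i$ and vanishes for $i>2e$. For $i=2e$ it is a nonzero sum of copies of $\Q(-e)$. Hence $\mathrm{gr}^W_{2e}$ is nonzero and lies in a single degree, a contradiction.
\end{proof}

\section{The Hodge filtration}\label{hodge}
In this section we prove Theorem~\ref{false}. Let $G$ be connected and reductive, with adjoint group $\bG$ of rank $r\ge1$. Let $S$ have genus $g\ge2$, and put
\[
R=\Hom(\pi_1S,G),\qquad \cL=R/G,\qquad M=R/\!/G.
\]
Let $R^s\subset R$ be the locus of points with closed orbit and finite stabilizer in $\bG$. It is the preimage of an open set $M^s\subset M$, and it is smooth and equidimensional \cite{Gol}. The stack $U=R^s/\bG$ has coarse space $M^s$, so $H^*(U)=H^*(M^s)$. Cohomology has rational coefficients, complexified when we discuss filtrations.

\subsection{Cap products}
Let $\bH(\cL)$ denote the cohomology of either $p_*\omega_\cL$ or $p_\blacktriangle\omega_\cL$. Up to shift, the first is the equivariant Borel--Moore homology of $R$. The second is dual to the equivariant compactly supported cohomology of $R$. Both carry mixed Hodge structures, defined using finite-dimensional approximations to $BG$. Restriction to an open substack respects these structures, and the two versions agree when stabilizers are finite. Overall Tate twists will not affect the argument.

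The filtered theory assigns to $S$ the pushforward to a point of the dualizing object of $\cD_\hbar(\cL)$, where $\cL$ has its derived structure \cite[\S3.3]{BGN}. The naive filtration on $\bH(\cL)$ consists of the images of the terms of this filtered complex.

For a decreasing filtration $F$ on a module over $H^*(M)$, consider the condition
\begin{equation}\label{star}
\gamma\cdot F^p\subset F^{p+\ell}\qquad\text{for all }p,\ \ell\text{ and }\gamma\in H^\ell(M).
\end{equation}

\begin{lemma}\label{naive}
The naive filtration on $\bH(\cL)$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Embed $M$ as a closed subscheme of an affine space $V$. Since $G$ is reductive, the coordinates lift to invariant functions on the derived representation scheme. This gives a map $q:\cL\to V$ landing set-theoretically in $M$.

The category $\cD_\hbar(V)$ consists of graded modules over the Rees algebra of $\cD_V$. Let $\Gamma_M\omega_V$ be the local cohomology along $M$ of its dualizing object. Let $\widehat\Omega^\bullet$ be the completion along $M$ of the complex of global forms on $V$. We have $R\Hom_{\mathcal O}(\Gamma_M\mathcal O_V,\mathcal O_V)=\widehat{\mathcal O}$. So the Spencer resolution identifies
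\[
R\Hom(\Gamma_M\omega_V,\Gamma_M\omega_V)=R\Hom(\Gamma_M\omega_V,\omega_V)
\]
with the Rees module of $\widehat\Omega^\bullet$ for the filtration $F^p=\widehat\Omega^{\ge p}$. At $\hbar=1$ this complex computes $H^*(M,\C)$ \cite{Har}.

A class $\gamma\in H^\ell(M)$ is represented by a closed element of $\widehat\Omega^\ell$. It therefore lifts to an endomorphism of $\Gamma_M\omega_V$ of cohomological degree $\ell$ that raises the filtration by $\ell$. By base change, $q^!$ kills objects pushed forward from $V\setminus M$, so $q^!\Gamma_M\omega_V=\omega_\cL$. Pulling back our endomorphism and applying either pushforward gives a lift of the cap product with $\gamma$ that raises the filtration by $\ell$.
\end{proof}

\begin{lemma}\label{deligne}
Suppose Deligne's filtration on $\bH(\cL)$ satisfies \eqref{star}. Let $\eta\in H^m(M,M\setminus M^s)$ and $\beta\in H^{2s}(B\bG)$. Then $\beta^j\eta^{j+1}=0$ in $H^*(U)$ whenever $js>m$.
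\end{lemma}

\begin{proof}
The map $G\to\bG\times G^{ab}$ is an isogeny, and $G^{ab}$ acts trivially on $R$. Hence $\bH(\cL)=\bH(R/\bG)\otimes\bH(BG^{ab})$, and \eqref{star} holds for $\bH(R/\bG)$.

Restriction and Poincar\'e duality give a map $\bH(R/\bG)\to H^*(U)$. It is $H^*(M)$-linear, and it is a morphism of mixed Hodge structures up to a fixed twist. Let $I$ be its image. Morphisms of mixed Hodge structures are strict \cite{De}, so the filtration $I\cap F^pH^*(U)$ satisfies \eqref{star}.

We claim that $\eta|_U\in I$. Let $\iota:U\to R/\bG$ be the inclusion. The class $\eta$ pulls back to a morphism $\Q\to\iota_!\Q_U[m]$. Its Verdier dual is a morphism $\iota_*\omega_U\to\omega[m]$ that restricts on $U$ to multiplication by $\eta$. Applying it to the fundamental class of $U$ proves the claim.

The group $H^*(M,M\setminus M^s)$ is a module over $H^*(M^s)=H^*(U)$. So $\beta\eta|_U$ is the restriction of a class in $H^{m+2s}(M)$. Starting from $\eta|_U\in F^0$ and applying \eqref{star} $j$ times, we get
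\[
\beta^j\eta^{j+1}\in F^{j(m+2s)}H^*(U).
\]
The class $\beta$ has Hodge type $(s,s)$, so multiplication by $\beta^j$ is a morphism of mixed Hodge structures up to a twist by $js$. By strictness,
\[
\beta^j\eta^{j+1}=\beta^jv\qquad\text{for some } v\in F^{jm+js}H^{jm+m}(U).
\]
For any variety, $F^pH^i=0$ when $p>i$. Thus $v=0$ if $js>m$.
\end{proof}

\subsection{Tautological classes}
Let $H$ be a connected reductive group of rank $r$, and choose homogeneous polynomial generators $c_1,\dots,c_r$ of $H^*(BH)$. Let $\sigma\in H^2(S)$ be the orientation class. For an $H$-bundle $E$ on $Y\times S$, write
\[
c_i(E)=a_i+b_i+f_i\sigma,\qquad b_ib_j=\theta_{ij}\sigma,
\]
where $a_i,f_i,\theta_{ij}\in H^*(Y)$ and $b_i\in H^*(Y)\otimes H^1(S)$. Note that $\theta_{ij}=\theta_{ji}$.

Let $A_H$ be the graded polynomial ring on symbols $a_i$, $f_i$ and $\theta_{ij}$ with $i\le j$. It does not depend on $S$, and $E$ defines a homomorphism $A_H\to H^*(Y)$. All generators of $A_{\bG}$ have positive degree. The map $R/\bG\to\Loc_{\bG}(S)$ provides a bundle on $(R/\bG)\times S$, through which we evaluate $A_{\bG}$.

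\begin{lemma}\label{relation}
There is a nonzero homogeneous $\tau\in A_{\bG}$, independent of $g$, that vanishes on every family of flat $\bG$-bundles induced from flat bundles for a proper Levi subgroup.
\end{lemma}

\begin{proof}
Let $L$ be a proper standard Levi subgroup of $\bG$. Choose generators $c'_1,\dots,c'_r$ of $H^*(BL)$ such that $c'_1$ is the Chern class of a character, and write $c_i=P_i(c')$. For a bundle induced from $L$, Taylor's formula gives
\begin{gather*}
a_i=P_i(a'),\qquad
\theta_{ij}=\sum_{u,v}\partial_uP_i(a')\,\partial_vP_j(a')\,\theta'_{uv},\\
f_i=\sum_u\partial_uP_i(a')f'_u+\tfrac12\sum_{u,v}\partial_u\partial_vP_i(a')\,\theta'_{uv}.
\end{gather*}
These formulas define a graded homomorphism $A_{\bG}\to A_L$ that is independent of $g$.

The class $f'_1$ is the degree of a line bundle on $S$, so it vanishes for flat $L$-bundles. The polynomial ring $A_L/(f'_1)$ has one variable fewer than $A_{\bG}$. Hence $A_{\bG}\to A_L/(f'_1)$ kills some nonzero homogeneous element $\tau_L$. Take $\tau=\prod_L\tau_L$.
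\end{proof}

\begin{example}
In rank one, take $c_1=(c'_1)^2$. Modulo $f'_1$ we find $f_1=\theta'_{11}$ and $\theta_{11}=4a_1\theta'_{11}$. So we may take $\tau=\theta_{11}-4a_1f_1$, of degree six. Up to scale, this is the class $2\gamma+\alpha\beta$ used by Zagier \cite{Za} for rank two bundles.
\end{example}

\begin{lemma}\label{stable}
For each $D$, the map $A_{\bG}\to H^*(U)$ is injective in degrees at most $D$ when $g$ is large enough.
\end{lemma}

\begin{proof}
Let $G'$ be the simply connected cover of $\bG$, with maximal compact subgroup $K'$. Choose a complex structure on $S$. Let $b_{i,1},\dots,b_{i,2g}$ be the coefficients of $b_i$ in a symplectic basis of $H^1(S)$. By Atiyah and Bott \cite{AB}, $H^*(\Bun_{G'})$ is the free graded commutative algebra on the $a_i$, $f_i$ and $b_{i,u}$. In this algebra
\[
\theta_{ij}=-\sum_{u=1}^g\left(b_{i,u}b_{j,u+g}+b_{j,u}b_{i,u+g}\right).
\]

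We first show that $A_{\bG}\to H^*(\Bun_{G'})$ is injective in degrees at most $D$. Put $N=r(r+1)/2$, and choose $v_1,\dots,v_N\in\Q^r$ whose squares form a basis of $\operatorname{Sym}^2\Q^r$. Assume $g\ge ND$, and choose disjoint sets $J_1,\dots,J_N\subset\{1,\dots,g\}$ of size $D$. Introduce odd variables $\xi_u,\xi'_u$. For $u\in J_l$, specialize
\[
b_{i,u}\mapsto (v_l)_i\,\xi_u,\qquad b_{i,u+g}\mapsto(v_l)_i\,\xi'_u,
\]
and send the remaining $b_{i,u}$ to zero. The $\theta_{ij}$ become a basis for the span of the elements $z_l=\sum_{u\in J_l}\xi_u\xi'_u$. The monomials in the $z_l$ with all exponents at most $D$ are linearly independent. So the $\theta_{ij}$ satisfy no relation of polynomial degree at most $D$ over $\Q[a_i,f_i]$, as required.

A bundle that is not stable has a reduction to a maximal parabolic $P$ with $\deg\mathfrak p_E\ge0$. Such reductions form a stack of dimension at most $(g-1)\dim P$. The stack $\Bun_{G'}$ is smooth of dimension $(g-1)\dim G'$, so the non-stable locus has codimension at least $g-1$. Restriction to the stable locus is therefore injective in degrees below $2(g-1)$.

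Let $R'\subset\Hom(\pi_1S,K')$ be the set of representations with finite centralizer. By Ramanathan's theorem \cite{Ra}, the map from $R'/K'$ to the stack of stable bundles induces a homeomorphism of coarse spaces. All stabilizers are finite, so it is an isomorphism on rational cohomology. Thus $A_{\bG}\to H^*_{K'}(R')$ is injective in degrees at most $D$ for large $g$.

Finally, $G'\to G$ maps $R'$ into $R^s$, because unitary representations have closed orbits \cite{Ri}. So this last map factors through $H^*(U)$.
\end{proof}

\subsection{Descent to the coarse space}
The stratification in the next proof is borrowed from Quillen \cite{Qu}.

\begin{lemma}\label{descend}
The class $\tau^r\in H^*(U)$ is the restriction of a class in $H^*(M,M\setminus M^s)$.
\end{lemma}

\begin{proof}
Let $K\subset\bG$ be a maximal compact subgroup. Embed $R$ equivariantly in a representation with a $K$-invariant Hermitian norm, and let $R_0\subset R$ be the Kempf--Ness set. We use the following facts \cite{Sc}. The set $R_0$ is real algebraic and $K$-stable, and its points have closed $\bG$-orbits. The stabilizer in $\bG$ of $\rho\in R_0$ is the complexification of $K_\rho$. The map from the topological quotient $R_0/K$ to $M$ is a homeomorphism.

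Let $Y_i\subset R_0$ be the locus where $K_\rho$ has rank $i$. Then $Y_{\ge i}$ is closed, and $Y_0$ is the preimage of $M^s$.

Fix $i\ge1$. There are finitely many conjugacy classes of stabilizers. So the maximal tori of the $K_\rho$ for $\rho\in Y_i$ fall into finitely many conjugacy classes. Let $A$ run over representatives, and consider the proper map
\[
\coprod_A K\times_{N_K(A)}Y_i^A\longrightarrow Y_i.
\]
Its fiber over $\rho$ is the space of maximal tori of $K_\rho$, which is rationally acyclic. By the Vietoris--Begle theorem it induces an isomorphism on equivariant cohomology. Since $Z_K(A)$ has finite index in $N_K(A)$, we obtain an injection
\[
H^*_K(Y_i)\hookrightarrow\bigoplus_AH^*_{Z_K(A)}(Y_i^A).
\]
The family of flat bundles on each summand is induced from the proper Levi subgroup $Z_{\bG}(A)$. By Lemma~\ref{relation}, $\tau$ vanishes on $Y_i$.

If one class vanishes on a closed subset and another on its open complement, then their product is zero. By descending induction, $\tau^{r-i+1}$ vanishes on $Y_{\ge i}$. In particular $\tau^r$ lifts to $H^*_K(R_0,Y_{\ge1})$.

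Over $M^s$, the fibers of the map from the Borel construction of $R_0$ to $M$ are classifying spaces of finite groups. The Leray spectral sequence therefore gives compatible isomorphisms
\[
H^*_K(R_0,Y_{\ge1})\cong H^*(M,M\setminus M^s),\qquad H^*_K(Y_0)\cong H^*(M^s)\cong H^*(U).
\]
The lift of $\tau^r$ is the required class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Suppose the two filtrations agree in genus $g$. By Lemma~\ref{naive}, Deligne's filtration satisfies \eqref{star}.

Let $\eta$ be the class given by Lemma~\ref{descend}. Its degree $m=r\deg\tau$ is independent of $g$. Apply Lemma~\ref{deligne} with $\beta=c_1$, whose image in $H^*(U)$ is $a_1$, and with $j=m+1$. We find that
\[
a_1^{m+1}\tau^{r(m+2)}=0\quad\text{in }H^*(U).
\]
This is a nonzero element of the polynomial ring $A_{\bG}$, and its degree is independent of $g$. For large $g$ this contradicts Lemma~\ref{stable}.

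Now let $G=PGL_n$ with $n\ge2$, and let $g\ge2$. Fix a primitive $n$th root of unity $\zeta$. Let $R_\zeta\subset R$ be the open and closed set of representations whose lifts to $SL_n$ satisfy $\prod[A_i,B_i]=\zeta$. An invariant subspace of dimension $d$ forces $\zeta^d=1$. These representations are therefore irreducible, so $R_\zeta\subset R^s$ \cite{Ri}.

The characteristic function of $R_\zeta/\!/G$ is a class $\eta\in H^0(M,M\setminus M^s)$. If the filtrations agree, Lemma~\ref{deligne} with $j=1$ shows that every class of positive degree in $H^*(BG)$ vanishes on $R_\zeta/G$.

For $\zeta=e^{2\pi i/n}$, the Narasimhan--Seshadri theorem maps to $R_\zeta/G$ the moduli space $\mathcal N$ of stable bundles of rank $n$ with fixed determinant of degree one. The complexified tangent bundle of $\mathcal N$ has fibers $H^1(S,\mathfrak{pgl}_n)$, and the corresponding $H^0$ and $H^2$ vanish. Its class in $K$-theory is thus $2g-2$ times that of the adjoint bundle at a point of $S$. So all Pontryagin classes of $\mathcal N$ come from $H^*(BG)$, and they would have to vanish. But the Pontryagin ring of $\mathcal N$ is nonzero in degree $2n(n-1)(g-1)$, by Earl and Kirwan \cite[Theorem 2]{EK}.
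\end{proof}

\end{document}
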